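\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathscr L}
\newcommand{\ee}{\mathrm e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\title{\bf Backward stochastic differential equations on a Riemannian manifold
driven by infinitely many Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a compact Riemannian manifold, subject to no convexity condition. We construct
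global Markovian solutions of $N$-valued BSDEs driven by infinitely many Brownian motions,
with $Z$ bounded along almost every path. This extends the Chen--Struwe existence theorem for
the heat flow of harmonic maps to infinite-dimensional tori and to the invariant measure of the
stochastic heat equation. The proof rests on an $\varepsilon$-regularity theorem that does not
depend on the dimension. For smooth flows into a target of curvature at most $\kappa$, its
threshold is $1/(\ee\kappa)$, which is optimal up to the factor $\ee$.
\end{abstract}

\section{Introduction}

Let $N\subset\R^L$ be a compact submanifold without boundary, with second fundamental form
$A$. This paper concerns the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi-\sum_{j=1}^m\int_t^T Z^j_s\,dB^j_s
-\frac12\sum_{j=1}^m\int_t^T A(Y_s)(Z^j_s,Z^j_s)\,ds+\int_t^T f(Y_s,Z_s)\,ds .
\end{equation}
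Here $B^1,B^2,\dots$ are independent Brownian motions, $Y_t\in N$ and $Z^j_t\in T_{Y_t}N$. If
$f=0$, then \eqref{bsde} says that $Y$ is a martingale on $N$ with terminal value $\xi$. If
$\xi=h(X_T)$ for a diffusion $X$, one looks for a \emph{Markovian} solution $Y_t=v(T-t,X_t)$,
and $v$ is then a heat flow of harmonic maps.

The generator is quadratic in $Z$, so the theory of Pardoux and Peng \cite{PP} does not apply.
Kendall \cite{K}, Picard \cite{P1}, Darling \cite{Da}, Arnaudon \cite{Ar} and Blache \cite{Bl}
obtained solutions under convexity or smallness conditions. Later results of this kind are in
\cite{HR,XZ,ACNR}. Chen and Ye \cite{CY} removed these conditions when $m<\infty$ and
$\xi=h(x+B_T)$ with $h\in C^1(\T^m;N)$. They solved \eqref{bsde} for almost every $x$, by
adapting the work of Struwe \cite{S} and of Chen and Struwe \cite{CS}. They also showed that
$Z$ is bounded when $m=1$, and pointed out that the number $m$ of noises has a decisive
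influence on the equation. For large data in higher dimension the flow does blow up \cite{CD};
Thalmaier \cite{Th} studied this by martingale methods.

One would like to know how much of the theory is tied to the dimension, and in particular
whether it survives for $m=\infty$. That is the case which arises when $X$ solves a stochastic
PDE, and for Lipschitz generators it is classical \cite{FT}. Harmonic maps on general Dirichlet
spaces have been constructed by minimizing energy \cite{J,P2} and, for nonpositively curved
targets, by a semigroup method \cite{St}. We know of no existence or regularity theorem for the
flow from an infinite-dimensional space into an arbitrary compact target.

The arguments of \cite{S,CS,CY} meet two obstacles as $m\to\infty$. The first is the
$\varepsilon$-regularity theorem. It is proved on balls, by Moser's mean value inequality, and
its constants depend on $m$. Balls are badly suited to high dimension, since Brownian motion
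leaves a ball of radius $r$ in a time of order $r^2/m$. The second is that the singular set is
shown to be negligible by a covering argument for Hausdorff measure. In infinite dimension there
is no such measure, no volume doubling and no Sobolev inequality.

We remove both obstacles. In place of a ball we use a sublevel set of the Gaussian energy
itself. This energy is a martingale along the paths of $X$, so the time needed to leave the set
can be estimated without reference to $m$. In place of the covering we use a stopping time. If
a path reaches a point where $|\nabla v|\ge\lambda$, then the monotonicity formula forces energy
on about $\log\lambda$ further time scales. Hence this happens with probability at most
$C/\log\lambda$. The results are Theorems \ref{t1}, \ref{t2} and \ref{t3}, on which we comment
as follows.

\begin{itemize}
\item[(1)] Theorem \ref{t1} is an $\varepsilon$-regularity theorem whose threshold depends only
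on an upper curvature bound. In particular, the Gaussian densities of singularities of the flow
have an explicit lower bound, common to all dimensions.

\item[(2)] Theorem \ref{t2} gives a global Markovian solution for $m\le\infty$ and every compact
$N$. Its bound on $Z$ is uniform in $m$, and is a form of partial regularity that makes sense in
infinite dimension. For $m<\infty$, Theorem \ref{t3} also reduces the exceptional null set of
\cite{CY} to a closed set of codimension two.

\item[(3)] Three things are not achieved. We do not prove uniqueness; for singular data it can
fail even under the monotonicity formula \cite{Li}. We need Lipschitz data, and not merely finite
energy. For $m=\infty$ we assume that $X$ has compact resolvent, which excludes the isotropic
Ornstein--Uhlenbeck process on Wiener space. That assumption is used to approximate the data and
to extract a convergent subsequence, and not in the a priori estimates.

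\item[(4)] Several ingredients are borrowed. The monotonicity formula is Struwe's \cite{S}, and
we derive it from log-convexity as Hamilton does \cite{H}. The penalization and its Bochner
inequality come from \cite{CS}, with the generator $f$ as in \cite{CY}. Maximizing a weighted
energy density is Schoen's device \cite{Sc}. Reading Bochner's formula as a submartingale
property is standard; compare \cite{P1,Th}.
\end{itemize}

Section \ref{s2} fixes the setting, and Section \ref{s3} states the theorems and their
applications. Theorem \ref{t1} is proved in Section \ref{s4}, and Theorems \ref{t2} and \ref{t3}
in Section \ref{s5}.

\section{Preliminary knowledge and notations}\label{s2}

\subsection{The target manifold}

By Nash's theorem we may regard $N$ as a submanifold of $\R^L$. Choose $\delta_0>0$ such that the
nearest point projection $P_N$ is smooth on $\{\dist(\cdot,N)<3\delta_0\}$. For $p\in N$, the map
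$DP_N(p)$ is the orthogonal projection onto $T_pN$, and $A(p)(u,u)=D^2P_N(p)(u,u)$ for
$u\in T_pN$. Fix $G\in C_b^\infty(\R^L)$ which equals $\dist(\cdot,N)^2$ where
$\dist(\cdot,N)\le\delta_0$, and is at least $\delta_0^2$ elsewhere. If $\dist(p,N)\le\delta_0$,
then
\begin{equation}\label{G}
\begin{gathered}
DG(p)=2(p-P_N(p)),\qquad DP_N(p)\,DG(p)=0,\\
\tfrac12D^2G(p)(u,u)=|u-DP_N(p)u|^2-\langle p-P_N(p),D^2P_N(p)(u,u)\rangle .
\end{gathered}
\end{equation}

\subsection{The forward process}

Let $1\le m\le\infty$. For each index $j$ we choose one of two factors:
\begin{itemize}
\item a circle $E_j=\R/\ell_j\mathbb Z$, with $a_j:=0$, the uniform law $\mu_j$, and
$\gamma_j:=2\pi^2/\ell_j^2$;
\item a line $E_j=\R$, with a number $a_j>0$, the centered Gaussian law $\mu_j$ of variance
$1/(2a_j)$, and $\gamma_j:=a_j$.
\end{itemize}
Put $E:=\prod_jE_j$ and $\mu:=\bigotimes_j\mu_j$. The forward process $X=X^x$ and its generator are
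\[
dX^j_t=-a_jX^j_t\,dt+dB^j_t,\quad X_0=x,\qquad
\LL:=\sum_j\Big(\frac12\partial_j^2-a_jx_j\partial_j\Big).
\]
It is reversible for $\mu$, and $\gamma_j$ is the spectral gap of its $j$-th coordinate. We write
$S_\theta\phi(x):=\E[\phi(X^x_\theta)]$. The setting of \cite{CY} is $E=\T^m$ and $X^x=x+B$.

\begin{assumption}\label{a1}
If $m=\infty$, then $\gamma_j\to\infty$.
\end{assumption}

No rate is required. See \cite{BS} for analysis on such infinite tori. Let $W^{1,2}(\mu)$ be the
completion of the $C_b^\infty$ functions of finitely many coordinates under the norm
$(\int(|u|^2+|\nabla u|^2)d\mu)^{1/2}$. Products of one-dimensional eigenfunctions diagonalize
$\LL$, and by Assumption \ref{a1} only finitely many of them have eigenvalue below a given level.
Hence $W^{1,2}(\mu)$ embeds compactly in $L^2(\mu)$.

For $m<\infty$ we lift the circles to lines and work on $\R^m$. There $\LL$ is symmetric for
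$\mathfrak m(dy):=\exp(-\sum_ja_jy_j^2)\,dy$. Let $\rho=\rho_\theta$ be the density of $X^x_\theta$
with respect to $\mathfrak m$, and set $c_j:=2a_j/(\ee^{2a_j\theta}-1)$, with $c_j:=1/\theta$ if
$a_j=0$. Then $c_j\le1/\theta$. The Gaussian formula for $\rho$ gives
$\nabla^2\log\rho=-\mathrm{diag}(c_j)$. It also gives
$\partial_jS_\theta\phi(x)=\E[\phi(X^x_\theta)g_j]$, where the $g_j$ are independent centered
Gaussian variables of variance $c_j$. Therefore
\begin{equation}\label{kernel}
\nabla^2\log\rho\ge-\theta^{-1}I,\qquad |\nabla S_\theta\phi|^2\le\theta^{-1}S_\theta(\phi^2).
\end{equation}

\subsection{The generator}

We write $z=(z^j)_j$ with $z^j\in\R^L$, and $|z|^2:=\sum_j|z^j|^2$.

\begin{assumption}\label{a2}
The map $f(p,z)\in\R^L$ is defined for $p\in\R^L$ and $|z|<\infty$. It lies in $T_pN$ whenever
$p\in N$ and all $z^j\in T_pN$. For some $C_0\ge1$,
\[
|f(p,z)|\le C_0(1+|z|),\qquad |f(p,z)-f(p',z')|\le C_0(1+|z|)|p-p'|+C_0|z-z'|.
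\]
\end{assumption}

For $m<\infty$ this is satisfied by the extended generator $\bar f$ of \cite[Section 2.2]{CY}.

\subsection{Other notations}

The symbols $\nabla$ and $\partial_j$ refer to the variable $x$, while $D$ refers to the variable
in $\R^L$. Thus $|\nabla v|^2=\sum_j|\partial_jv|^2$. We abbreviate $\sum_jA(p)(z^j,z^j)$ to
$A(p)(z,z)$, and do the same for other bilinear maps. Euler's number is $\ee$. If $X_0$ has law
$\nu$ and is independent of $B$, we write $\P_\nu$ and $\E_\nu$.

\section{Main theorems and their applications}\label{s3}

\subsection{A dimension-free $\varepsilon$-regularity theorem}

For $f=0$, the equation associated with \eqref{bsde} is the heat flow of harmonic maps,
\begin{equation}\label{flow}
\partial_tv=\LL v-\tfrac12A(v)(\nabla v,\nabla v).
\end{equation}

\begin{theorem}\label{t1}
For every $\eta\in(0,1/\ee)$ there is a constant $C(\eta)$, depending on nothing else, with the
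following property. Let $m<\infty$, and let the sectional curvatures of $N$ be at most $\kappa>0$.
Let $v:[0,T]\times\R^m\to N$ be a smooth solution of \eqref{flow} with bounded space derivatives of
each order, and put
\[
K:=\sup_{0<t\le T,\ x\in\R^m}t\,S_t\big[|\nabla v(0)|^2\big](x)\le T\|\nabla v(0)\|_\infty^2 .
\]
Then for $0<R\le t\le T$ and $x\in\R^m$,
\[
\kappa R\,S_R\big[|\nabla v(t-R)|^2\big](x)\le\eta
\quad\Longrightarrow\quad
\kappa R\,|\nabla v(t,x)|^2\le C(\eta)(1+\kappa K).
\]
For $\eta>1$ no such constant exists.
\end{theorem}

\begin{corollary}
Let $v$ be a smooth solution of \eqref{flow} on $[0,T^*)\times\T^m$, and let $N$ have curvature at
most $\kappa$. If $\nabla v$ is unbounded in every neighborhood of $(T^*,x)$, then
\[
R\,S_R\big[|\nabla v(T^*-R)|^2\big](x)\ge\frac1{\ee\kappa}\qquad\text{for all }0<R\le T^*.
\]
\end{corollary}

\begin{proof}
Suppose this fails for some $R$, and put $s:=T^*-R$. By continuity there is $\eta<1/\ee$ such that
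$\kappa(t-s)S_{t-s}[|\nabla v(s)|^2](y)\le\eta$ for all $(t,y)$ near $(T^*,x)$. Theorem \ref{t1}
bounds $\nabla v$ at these points.
\end{proof}

\subsection{$L^2(E;N)$-valued BSDE}

The next definition is that of \cite{CY}, with $\T^m$ replaced by $E$.

\begin{definition}
A jointly measurable family $(Y^x,Z^x)_{x\in E}$ solves the \emph{$L^2(E;N)$-valued BSDE} with data
$h$ on $[0,T]$ if $\int_E\E\int_0^T|Z^x_t|^2dt\,\mu(dx)<\infty$ and the following holds for
$\mu$-a.e.\ $x$. The process $Y^x$ is continuous, adapted and $N$-valued; $Z^x$ is predictable,
with $Z^{x,j}_t\in T_{Y^x_t}N$ a.e.; and \eqref{bsde} is satisfied with $\xi=h(X^x_T)$.
\end{definition}

\begin{theorem}\label{t2}
Let $1\le m\le\infty$ and let Assumptions \ref{a1} and \ref{a2} hold. Let $h:E\to N$ belong to
$W^{1,2}(\mu)$, with $|\nabla h|\le L_0$ a.e. Then there is a map $v:[0,\infty)\times E\to N$ with
$v(0)=h$ such that, for every $T>0$, we have $\partial_tv\in L^2([0,T]\times E)$,
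$\nabla v\in L^\infty([0,T];L^2(\mu))$, and the following statements hold.
\begin{itemize}
\item[(1)] Suitable versions of $Y^x_t:=v(T-t,X^x_t)$ and $Z^x_t:=\nabla v(T-t,X^x_t)$ solve the
$L^2(E;N)$-valued BSDE with data $h$.
\item[(2)] There is a constant $C$, depending only on $N$, $C_0$, $L_0$ and $T$, such that
\begin{equation}\label{tail}
\int_E\P\Big(\esssup_{0\le t\le T}|Z^x_t|>\lambda\Big)\mu(dx)\le\frac{C}{\log\lambda},
\qquad\lambda\ge2 .
\end{equation}
In particular, $Z^x$ is bounded along almost every path.
\item[(3)] If $f=0$, then
\[
\int_E|\nabla v(T)|^2d\mu+4\int_0^T\!\!\int_E|\partial_tv|^2d\mu\,dt\le\int_E|\nabla h|^2d\mu .
\]
\end{itemize}
\end{theorem}

In finite dimension we can say more about the starting points.

\begin{theorem}\label{t3}
In Theorem \ref{t2}, let $E=\T^m$ with $2\le m<\infty$. For each $T>0$ there is a closed set
$\Sigma_T\subset\T^m$, of finite $(m-2)$-dimensional Hausdorff measure, with the following
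property. For every $x\notin\Sigma_T$, equation \eqref{bsde} with $\xi=h(x+B_T)$ has a solution
such that $Y_t=v(T-t,x+B_t)$ for $t>0$, $\E\int_0^T|Z_t|^2dt<\infty$, and $Z$ is bounded along
almost every path.
\end{theorem}

\subsection{Heat flow and martingales in infinite dimension}

\begin{corollary}
The map $v$ of Theorem \ref{t2} is a global weak solution of the heat flow with generator $f$. That
is, for every $C_b^\infty$ map $\psi:E\to\R^L$ of finitely many coordinates and a.e.\ $t$,
\[
\int_E\Big(\Big\langle\partial_tv+\tfrac12A(v)(\nabla v,\nabla v)-f(v,\nabla v),\psi\Big\rangle
+\tfrac12\sum_j\langle\partial_jv,\partial_j\psi\rangle\Big)d\mu=0 .
\]
\end{corollary}

\begin{proof}
Apply It\^o's formula to $\langle Y_t,\psi(X_t)\rangle$ and take expectations under $\P_\mu$. Then
use $\int\langle v,\LL\psi\rangle d\mu=-\frac12\sum_j\int\langle\partial_jv,\partial_j\psi\rangle d\mu$.
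\end{proof}

\begin{corollary}
Let $u$ solve the stochastic heat equation $du=\frac12\partial_r^2u\,dt+d\mathcal W$ on $(0,1)$,
with Dirichlet boundary conditions and space-time white noise. Let $h:L^2(0,1)\to N$ be Lipschitz.
Then there is a map $v$ such that, for each $T$ and for almost every $u_0$ under the law of the
Brownian bridge, $v(T-t,u_t)$ has a version which is a martingale on $N$ with terminal value
$h(u_T)$. Its quadratic variation is a.s.\ Lipschitz in $t$.
\end{corollary}

\begin{proof}
The sine coefficients of $u$ form the process $X$ with $a_j=\pi^2j^2/2$, and $\mu$ is the law of the
bridge. Moreover $|\nabla h|\le\sqrt L\,\mathrm{Lip}(h)$. Apply Theorem \ref{t2} with $f=0$. The
drift of $Y$ is normal to $N$, which is the martingale property \cite{E}.
\end{proof}

\section{The proof of Theorem \ref{t1}}\label{s4}

In this section $m<\infty$. Given $w\ge0$ on $[0,T]\times\R^m$ and $b\ge0$, put
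\begin{equation}\label{Lambda}
\Lambda_\theta(t,x):=\ee^{b\theta}\,\theta\,S_\theta[w(t-\theta)](x),\qquad 0<\theta\le t\le T .
\end{equation}
The first lemma is Struwe's formula, in a form that covers both of our uses.

\begin{lemma}\label{mono}
Let $v:[0,T]\times\R^m\to\R^L$ be smooth, with bounded space derivatives of each order. Assume that
$\partial_tv$ and its space derivatives grow at most linearly in $x$. Let $0\le W\in C_b^\infty(\R^L)$
and $c\ge0$, and set $w:=c+|\nabla v|^2+2W(v)$. Suppose that
\[
2\partial_tv=2\LL v-DW(v)+2F+\mathsf n ,
\]
where $|F|^2\le bw$, and $\mathsf n$ is orthogonal to $\partial_tv$ and to every $\partial_jv$. Then
$\Lambda_\theta(t,x)$ is nondecreasing in $\theta$.
\end{lemma}

\begin{proof}
Let $I(\theta):=\int w(t-\theta)\rho_\theta\,d\mathfrak m$. Since $\partial_\theta\rho=\LL\rho$, we
have $I'=\int(w\LL\rho-\rho\,\partial_tw)\,d\mathfrak m$. Put
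\[
V:=\sum_j(\partial_j\log\rho)\,\partial_jv,\qquad
Q:=2\LL v-DW(v)=2\partial_tv-2F-\mathsf n .
\]
The Gaussian decay of $\rho\,d\mathfrak m$ justifies the following integrations by parts. First,
\[
-\int\rho\,\partial_tw\,d\mathfrak m=\int2\langle Q+V,\partial_tv\rangle\rho\,d\mathfrak m .
\]
Second,
\begin{align*}
\int w\LL\rho\,d\mathfrak m
&=-\sum_{i,j}\int\langle\partial_iv,\partial_i\partial_jv\rangle\,\partial_j\rho\,d\mathfrak m
-\int\langle DW(v),V\rangle\rho\,d\mathfrak m\\
&=\int\langle Q,V\rangle\rho\,d\mathfrak m
+\sum_{i,j}\int\langle\partial_iv,\partial_jv\rangle\,\partial_i\partial_j\rho\,d\mathfrak m .
\end{align*}
Now $\nabla^2\rho=\rho\,(\nabla\log\rho\otimes\nabla\log\rho+\nabla^2\log\rho)$. Adding the two
identities and using \eqref{kernel}, we get
\[
I'\ge\int\langle Q+V,\,2\partial_tv+V\rangle\rho\,d\mathfrak m-\frac I\theta .
\]
The inner product equals $|2\partial_tv+V|^2-2\langle F,2\partial_tv+V\rangle$, which is at least
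$-|F|^2\ge-bw$. Hence $I'\ge-(b+\theta^{-1})I$.
\end{proof}

The next lemma is the main step. It concerns only the scalar function $w$.

\begin{lemma}\label{eps}
Let $w\ge0$ be a $C^{1,2}$ function on $[0,T]\times\R^m$, with $w$ and $\nabla w$ bounded. Suppose
that
\begin{equation}\label{B}
(\partial_t-\LL)w\le w^2,
\end{equation}
that $\Lambda_\theta(t,x)$ is nondecreasing in $\theta$, and that $\Lambda\le K$ everywhere. Let
$0<\eta<1/\ee$, $0<R\le t_0\le T$ and $bR\le1$. If $\Lambda_R(t_0,x_0)\le\eta$, then
\[
R\,w(t_0,x_0)\le C(\eta)(1+K).
\]
\end{lemma}

\begin{proof}
After a shift of time we may assume $t_0=R$. Put $\eta_1:=(\eta+1/\ee)/2$. Since $\ee\eta_1<1$, we
can fix $\delta\in(0,1/2)$, depending only on $\eta$, such that
\begin{equation}\label{delta}
q:=(1-\delta)^{-3}\quad\text{satisfies}\quad\ee^q\eta_1\le1-\delta .
\end{equation}

{\bf Step (i).} We construct the weight. Define
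\[
\Phi(t,x):=\ee^{bR}R\,S_t[w(0)](x),\qquad0<t\le R .
\]
Then $\partial_t\Phi=\LL\Phi$ and $\Phi(R,x_0)\le\eta$. By monotonicity,
\begin{equation}\label{dom}
\theta\,S_\theta[w(t-\theta)](x)\le\Lambda_t(t,x)\le\Phi(t,x),\qquad0<\theta\le t\le R .
\end{equation}
Moreover $\Phi(R/4,\cdot)\le4\ee\,\Lambda_{R/4}(R/4,\cdot)\le11K$. For $t\ge R/2$ write
$\Phi(t)=S_{t-R/4}\Phi(R/4)$. Then \eqref{kernel} gives $|\nabla\Phi|^2\le44K\Phi/R$. Consequently
\begin{equation}\label{grad}
|\nabla\Phi|\le\Gamma:=\sqrt{44(1+K)/R}\qquad\text{on }\{t\ge R/2,\ \Phi\le\eta_1\}.
\end{equation}
On $[R/2,R]\times\R^m$ set
\[
\mathsf d(t,x):=\min\Big\{\frac{(\eta_1-\Phi(t,x))^+}{\Gamma},\ \sqrt{t-R/2}\Big\},
\qquad M:=\sup\mathsf d^2w<\infty .
\]
We have $\mathsf d(R,x_0)\ge(\eta_1-\eta)/\Gamma$. It is therefore enough to bound $M$ in terms of
$\eta$.

{\bf Step (ii).} Assume $M>0$, and choose a point $(t,x)$ at which $\mathsf d^2w\ge(1-\delta)M$. Put
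\[
r:=\mathsf d(t,x),\qquad\beta:=w(t,x),\qquad\theta:=1/\beta .
\]
Then $M\le2r^2\beta$, and
\begin{equation}\label{local}
w\le q\beta\qquad\text{wherever }\mathsf d\ge(1-\delta)r .
\end{equation}
If $\theta\ge\delta r^2$, then $r^2\beta\le1/\delta$ and we are done. So let $\theta<\delta r^2$.

Start $X$ at $x$, and write $\Phi_s:=\Phi(t-s,X_s)$ and $w_s:=w(t-s,X_s)$. Let
\[
\tau:=\theta\wedge\inf\{s:\Phi_s\ge\Phi_0+\delta\Gamma r\}.
\]
For $s\le\tau$ we have $t-s-R/2\ge(1-\delta)r^2$ and $\eta_1-\Phi_s\ge(1-\delta)\Gamma r$. Hence
$\mathsf d(t-s,X_s)\ge(1-\delta)r$, and both \eqref{grad} and \eqref{local} apply up to time $\tau$.

The process $\Phi_{s\wedge\tau}$ is a martingale whose quadratic variation is at most
$\Gamma^2\theta$. By Chebyshev's inequality,
\[
\P(\tau<\theta)\le\frac{\theta}{\delta^2r^2}.
\]
By \eqref{B} and \eqref{local}, the process $\ee^{q\beta s}w_s$ is a submartingale up to $\tau$. Since
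$\beta\theta=1$, we obtain from \eqref{dom}
\[
\beta\le\ee^q\,\E[w_\tau]
\le\ee^q\Big(S_\theta[w(t-\theta)](x)+q\beta\,\P(\tau<\theta)\Big)
\le\ee^q\Big(\eta_1\beta+\frac q{\delta^2r^2}\Big).
\]
By \eqref{delta} this gives $r^2\beta\le q\ee^q\delta^{-3}$, which bounds $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $w:=\kappa|\nabla v|^2$ and $b=0$. The Bochner formula of Eells and Sampson \cite{ES}, with the
drift included, reads
\[
(\partial_t-\LL)|\nabla v|^2=-|\nabla dv|^2-2\sum_ja_j|\partial_jv|^2
+\sum_{i,j}\big\langle R^N(\partial_iv,\partial_jv)\partial_jv,\partial_iv\big\rangle .
\]
The right side is at most $\kappa|\nabla v|^4$, so \eqref{B} holds. Lemma \ref{mono} applies with
$c=0$, $W=0$, $F=0$ and $\mathsf n=-A(v)(\nabla v,\nabla v)$. It shows that $\Lambda$ is monotone, and
hence that $\Lambda_\theta(t,x)\le\Lambda_t(t,x)\le\kappa K$. The estimate now follows from Lemma
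\ref{eps}.

For the last assertion let $m\ge3$, $a_j=0$, $N=S^m$ and $\kappa=1$. There is a smooth harmonic map
\[
U(x)=\big(\sin\varphi(|x|)\,x/|x|,\ \cos\varphi(|x|)\big),\qquad\varphi(0)=0,\quad\varphi'(0)=1,
\]
with $\varphi(r)\to\pi/2$ and $r\varphi'(r)\to0$ as $r\to\infty$ \cite{JK}. Indeed, in the variable
$\log r$ the equation for $\varphi$ is that of a damped pendulum. Thus $|x|^2|\nabla U|^2$ is bounded
and tends to $m-1$. The map $U$ is a static solution of \eqref{flow}, and its constant $K$ is bounded
independently of $T$. By monotonicity and dominated convergence,
\[
R\,S_R\big[|\nabla U|^2\big](0)\le(m-1)\,\E|B_1|^{-2}=\frac{m-1}{m-2}\qquad\text{for all }R>0 .
\]
For $\eta>1$ and large $m$ the right side is below $\eta$, whereas $R|\nabla U(0)|^2=Rm$ is unbounded.
\end{proof}

\section{The proof of Theorem \ref{t2} and Theorem \ref{t3}}\label{s5}

We penalize the constraint and truncate the dimension at the same time. Let $m_k:=\min\{k,m\}$.

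\emph{The data.} Let $\bar h_k$ be the conditional expectation of $h$ given the first $m_k$
coordinates. Then $|\nabla\bar h_k|\le L_0$, so $\bar h_k$ has a Lipschitz version. If $m=\infty$, the
Poincar\'e inequality in the remaining coordinates gives
\[
\dist(\bar h_k,N)^2\le\E_\mu\big[|h-\bar h_k|^2\,\big|\,x_1,\dots,x_k\big]
\le\frac{L_0^2}{2\inf_{j>k}\gamma_j}\longrightarrow0
\]
uniformly. Mollify $\bar h_k$ on a small enough scale and compose with $P_N$. For large $k$ this
yields $N$-valued $C_b^\infty$ maps $h_k$ of $m_k$ coordinates such that
\[
|\nabla h_k|\le2L_0,\qquad h_k\to h\ \text{in }L^2(\mu),\qquad
\limsup_k\int|\nabla h_k|^2d\mu\le\int|\nabla h|^2d\mu .
\]
Similarly, restrict $f$ to $z\in\R^{Lm_k}$ and mollify it in $(p,z)$ on the scale $1/k$. The result
$f_k$ satisfies the two inequalities of Assumption \ref{a2} with $2C_0$ in place of $C_0$, and
$|f_k-f|\le C_0(2+|z|)/k$ on its domain.

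\emph{The penalized equation.} On $[0,\infty)\times\R^{m_k}$ we solve
\begin{equation}\label{pen}
\partial_tv_k=\LL v_k-\frac k2DG(v_k)+f_k(v_k,\nabla v_k),\qquad v_k(0)=h_k .
\end{equation}
The nonlinearity is locally Lipschitz and grows linearly. So \eqref{kernel} and the contraction
principle give a unique global mild solution in $C_b^1$. Differentiating the mild equation, with
$\partial_jS_t=\ee^{-a_jt}S_t\partial_j$, shows that $v_k$ has the regularity required in Lemma
\ref{mono} on bounded time intervals. By uniqueness it is periodic in the circle coordinates, so we
may regard it as a function on $E$. Put
\[
w_k:=1+|\nabla v_k|^2+2kG(v_k),\qquad b:=8C_0^2,\qquad H:=1+4L_0^2 .
\]
Then $w_k(0)\le H$ and $|f_k(v_k,\nabla v_k)|^2\le bw_k$.

\begin{lemma}\label{est}
There is $\kappa_1$, depending only on $N$ and $C_0$, such that $(\partial_t-\LL)w_k\le\kappa_1w_k^2$.
Moreover,
\begin{equation}\label{energy}
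\int w_k(t)\,d\mu+2\int_0^t\!\!\int|\partial_sv_k|^2d\mu\,ds\le\ee^{2bt}H .
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $k$, and write $W:=kG$ and $F:=f_k(v,\nabla v)$. Direct computation gives
\begin{align*}
(\partial_t-\LL)w={}&-|\nabla^2v|^2-|DW|^2-2\sum_ja_j|\partial_jv|^2\\
&-2D^2W(\nabla v,\nabla v)+2\langle DW,F\rangle+2\sum_j\langle\partial_jF,\partial_jv\rangle .
\end{align*}
In the rest of this proof $C$ depends only on $N$ and $C_0$. We have
\[
|\partial_jF|\le2C_0(1+|\nabla v|)|\partial_jv|+2C_0|\nabla\partial_jv| .
\]
By the Cauchy--Schwarz inequality, the last sum therefore contributes at most $|\nabla^2v|^2+Cw^2$.
Next, $2\langle DW,F\rangle\le\frac12|DW|^2+Cw$. Where $\dist(v,N)\le\delta_0$, formula \eqref{G} gives
\[
-2D^2W(\nabla v,\nabla v)\le C|DW||\nabla v|^2\le\tfrac12|DW|^2+Cw^2 .
\]
Elsewhere $|D^2W|\le Ck\le Cw$, and the same bound holds. This proves the first claim. For the second,
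integrate by parts:
\begin{equation}\label{diss}
\frac d{dt}\int w\,d\mu=-4\int\langle\partial_tv-F,\partial_tv\rangle\,d\mu
\le-2\int|\partial_tv|^2d\mu+2b\int w\,d\mu .
\end{equation}
Gronwall's lemma gives \eqref{energy}.
\end{proof}

Fix $T$. From now on $C$ and $C_1$ depend only on $N$, $C_0$, $L_0$ and $T$, unless stated otherwise.
Let $\Lambda^k$ be the function \eqref{Lambda} formed with $w=\kappa_1w_k$. By Lemma \ref{mono} it is
monotone in $\theta$, and so
\begin{equation}\label{Kbound}
\Lambda^k_\theta(t,x)\le\Lambda^k_t(t,x)\le\kappa_1H\,t\,\ee^{bt}.
\end{equation}
Lemma \ref{eps} with $\eta=1/4$ now shows that, for $t\le T$ and $R\le\min\{t,1/b\}$,
\begin{equation}\label{epsk}
\Lambda^k_R(t,x)\le\tfrac14\quad\Longrightarrow\quad w_k(t,x)\le C_1/R .
\end{equation}

The following lemma replaces the estimate of the Hausdorff measure of the singular set. Its
finite-dimensional counterpart is that sets of finite $m$-dimensional parabolic measure are polar
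\cite{TW}.

\begin{lemma}\label{hit}
For every initial law $\nu$ and every $\lambda\ge2$,
\[
\P_\nu\Big(\sup_{0\le s\le T}w_k(T-s,X_s)\ge\lambda\Big)
\le\frac C{\log\lambda}\,\E_\nu\int_0^Tw_k(T-s,X_s)\,ds .
\]
\end{lemma}

\begin{proof}
Since $w_k\ge1$, it suffices to treat large $\lambda$. By Lemma \ref{est},
\[
\|w_k(t)\|_\infty\le H+\kappa_1\int_0^t\|w_k(s)\|_\infty^2\,ds .
\]
Hence $w_k(t)\le2H$ for $t\le t_*:=\min\{1/(2\kappa_1H),1/b\}$. Take $\lambda>2H$ so large that
$R:=2C_1/\lambda<t_*$.

Let $\sigma$ be the first $s\in[0,T]$ with $w_k(T-s,X_s)\ge\lambda$, and $\sigma:=\infty$ if there is
none. On $\{\sigma<\infty\}$ we have $T-\sigma>t_*$, and \eqref{epsk} forces
$\Lambda^k_R(T-\sigma,X_\sigma)>1/4$. By monotonicity the same holds with $R$ replaced by any
$\theta\in[R,t_*]$. On this event the strong Markov property therefore gives
\[
\E_\nu\big[w_k(T-\sigma-\theta,X_{\sigma+\theta})\,\big|\,\mathscr F_\sigma\big]
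\ge\frac1{4\ee\kappa_1\theta},\qquad R\le\theta\le t_* .
\]
Integrating in $\theta$, we find
\[
\E_\nu\int_0^Tw_k(T-s,X_s)\,ds\ge\frac{\P_\nu(\sigma<\infty)}{4\ee\kappa_1}\log\frac{t_*\lambda}{2C_1}.
\qedhere
\]
\end{proof}

We use \eqref{energy}, the compactness of $W^{1,2}(\mu)\subset L^2(\mu)$ and the Arzel\`a--Ascoli
theorem. After passing to a subsequence, we have for every $T$
\begin{equation}\label{conv}
\begin{gathered}
v_k\to v\quad\text{in }C([0,T];L^2(\mu)),\\
(\partial_tv_k,\nabla v_k)\rightharpoonup(\partial_tv,\nabla v)\quad\text{in }L^2([0,T]\times E).
\end{gathered}
\end{equation}
Clearly $v(0)=h$. Since $\int G(v_k(t))\,d\mu\le C/k$, each $v(t)$ takes values in $N$. Set
\[
Y^k_t:=v_k(T-t,X_t),\qquad Z^k_t:=\nabla v_k(T-t,X_t).
\]
By It\^o's formula,
\begin{equation}\label{Yk}
dY^k_t=\Big(\frac k2DG(Y^k_t)-f_k(Y^k_t,Z^k_t)\Big)dt+Z^k_t\,dB_t .
\end{equation}

\begin{lemma}\label{limit}
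Suppose that under $\P_\nu$ the law of $X_t$ is absolutely continuous with respect to $\mu$ for each
$t>0$. Suppose also that, along some subsequence,
\[
\mathscr E:=\sup_k\E_\nu\int_0^Tw_k(T-s,X_s)\,ds<\infty .
\]
Then, along this subsequence and in $\P_\nu$-probability, $Y^k\to Y$ uniformly and $Z^k\to Z$ in
$L^2([0,T])$. The limit solves \eqref{bsde} with $\xi=h(X_T)$, and $Y_t=v(T-t,X_t)$ a.s.\ for $t>0$.
Moreover,
\[
\E_\nu\int_0^T|Z_t|^2dt\le\mathscr E,\qquad
\P_\nu\big(\esssup_t|Z_t|>\lambda\big)\le\frac{C\mathscr E}{\log\lambda}\quad(\lambda\ge2).
\]
\end{lemma}

\begin{proof}
By \eqref{conv} and absolute continuity, $Y^k_t\to\hat Y_t:=v(T-t,X_t)$ in probability for each $t>0$.
In particular $h_k(X_T)\to h(X_T)$.

{\bf Step (i).} We remove the penalty. For $2\le\lambda\le k\delta_0^2$ let
\[
\tau_k:=T\wedge\inf\{t:w_k(T-t,X_t)\ge\lambda\}.
\]
Lemma \ref{hit} gives $\P_\nu(\tau_k<T)\le C\mathscr E/\log\lambda$. If $\tau_k>0$, then on
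$[0,\tau_k]$ we have $|Z^k|^2\le\lambda$ and $\dist(Y^k,N)\le\sqrt{\lambda/k}$. There we may define
$U^k:=P_N(Y^k)$. By \eqref{G} the penalty drops out of It\^o's formula for $U^k$, and
\begin{equation}\label{U}
\begin{gathered}
dU^k=\beta^k\,dt+\zeta^k\,dB,\qquad\zeta^k:=DP_N(Y^k)Z^k,\\
\beta^k:=\tfrac12D^2P_N(Y^k)(Z^k,Z^k)-DP_N(Y^k)f_k(Y^k,Z^k).
\end{gathered}
\end{equation}
Note that $|\beta^k|\le C\lambda$. We set $\beta^k=0$ and $\zeta^k=0$ from time $\tau_k$ on. Next apply
It\^o's formula to $G(Y^k)$, using \eqref{Yk} and \eqref{G}, and discard the nonnegative term
$\frac k2|DG|^2$. This gives
\begin{equation}\label{normal}
\E_\nu\int_0^{\tau_k}|Z^k-\zeta^k|^2dt\le C\lambda^{3/2}k^{-1/2}.
\end{equation}

{\bf Step (ii).} We show that $Z^k$ converges. Fix $\lambda$ and put $\tau:=\tau_k\wedge\tau_l$. On
$\{\tau>0\}$ apply It\^o's formula to $|U^k-U^l|^2$. Since $N$ is bounded,
\[
\E_\nu\int_0^\tau|\zeta^k-\zeta^l|^2dt
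\le\E_\nu|h_k(X_T)-h_l(X_T)|^2+C\,\P_\nu(\tau<T)+C\lambda\,\E_\nu\int_0^\tau|U^k-U^l|\,dt .
\]
The first and third terms tend to $0$ as $k,l\to\infty$, by bounded convergence. Together with
\eqref{normal}, this shows that for each $\alpha\in(0,1)$,
\[
\limsup_{k,l\to\infty}\P_\nu\Big(\int_0^T|Z^k-Z^l|^2dt>\alpha\Big)
\le\frac{C\mathscr E}{\alpha\log\lambda}.
\]
The left side does not involve $\lambda$, so it vanishes. Hence $Z^k$ converges in $L^2([0,T])$, in
probability, to a predictable process $Z$. The two bounds on $Z$ follow from $|Z^k|^2\le w_k$, Lemma
\ref{hit} and Fatou's lemma, applied along an a.s.\ convergent subsequence.

{\bf Step (iii).} We pass to the limit in the equation. Now take $\lambda=k^{1/4}$ in Step (i). Then
$\P_\nu(\tau_k=T)\to1$, and the right side of \eqref{normal} tends to $0$. So $\zeta^k\to Z$ in
$L^2([0,T])$ in probability. Also $Y^k\to\hat Y$ in $dt\otimes\P_\nu$-measure, and hence
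$Z=DP_N(\hat Y)Z$. That is, $Z^j\in T_{\hat Y}N$ for all $j$. The same convergences give
\[
\beta^k\longrightarrow\tfrac12A(\hat Y)(Z,Z)-f(\hat Y,Z)\qquad\text{in }L^1([0,T])\text{ in probability}.
\]
On $\{\tau_k=T\}$ we have $\sup_t|Y^k_t-U^k_t|\le k^{-3/8}$ and, by \eqref{U},
\[
U^k_t=h_k(X_T)-\int_t^T\beta^k_s\,ds-\int_t^T\zeta^k_s\,dB_s,\qquad0\le t\le T .
\]
The right side converges uniformly in probability. Therefore $Y^k$ converges uniformly to a continuous
adapted $N$-valued process $Y$. It satisfies $Y_t=\hat Y_t$ a.s.\ for $t>0$, and $(Y,Z)$ solves
\eqref{bsde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The regularity of $v$ follows from \eqref{energy} and \eqref{conv}. Apply Lemma \ref{limit} with
$\nu=\mu$. By stationarity and \eqref{energy}, $\mathscr E\le T\ee^{2bT}H$. The sequence $Z^k$ converges
to $Z$ in measure. By \eqref{conv} it also converges weakly in $L^2(dt\otimes\P_\mu)$ to
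$\nabla v(T-t,X_t)$, so the two limits agree. Conditioning on $X_0=x$ gives (1) and (2).

If $f=0$, then the equality in \eqref{diss} reads $\frac d{dt}\int w_k\,d\mu=-4\int|\partial_tv_k|^2d\mu$.
Statement (3) follows from the choice of $h_k$ and weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $R_0:=\min\{T,1/b\}$ and define
\[
\Sigma_T:=\Big\{x\in\T^m:\ \liminf_k\Lambda^k_R(T,x)\ge\tfrac18\ \text{ for all }R\in(0,R_0]\Big\}.
\]
In this proof the constants may also depend on $m$. For fixed $R$, consider
\[
\Phi^k(t,y):=\ee^{bR}R\,S_{t-T+R}\big[\kappa_1w_k(T-R)\big](y).
\]
These functions solve the heat equation with data bounded in $L^1$, so they are equicontinuous on
$[T-R/2,T]\times\T^m$. Since $\Phi^k(T,\cdot)=\Lambda^k_R(T,\cdot)$, the set $\Sigma_T$ is closed.

Let $x\notin\Sigma_T$. There are $R$, a neighborhood $\mathcal Q$ of $(T,x)$ in $[T-R/2,T]\times\T^m$ and
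a subsequence such that $\Phi^k\le1/4$ on $\mathcal Q$. Since $\Lambda^k_{t-T+R}(t,y)\le\Phi^k(t,y)$,
the estimate \eqref{epsk} bounds $w_k$ on $\mathcal Q$, uniformly along the subsequence. The density of
$x+B_s$ at $y$ is bounded for $(T-s,y)\notin\mathcal Q$. With \eqref{energy}, this shows that
$\mathscr E<\infty$ for $\nu=\delta_x$. Lemma \ref{limit} now provides the solution.

It remains to estimate the size of $\Sigma_T$, by the covering argument of \cite{S,Ch}. The heat kernel
$p$ of $\R^m$ satisfies $p_R(y)\le2^{m/2}\ee^{-a^2/4}p_{2R}(y)$ for $|y|\ge a\sqrt R$. By \eqref{Kbound}
at time $T+R$, we also have $R\,S_{2R}[w_k(T-R)]\le C$. So we can fix $a$ such that the region
$|y-x|\ge a\sqrt R$ contributes at most $1/32$ to $\Lambda^k_R(T,x)$. If $x\in\Sigma_T$ and $R$ is small,
it follows that, for all large $k$,
\[
\int_{|y-x|<a\sqrt R}w_k(T-R,y)\,dy\ge C^{-1}R^{(m-2)/2}.
\]
By \eqref{energy}, a $2a\sqrt R$-separated subset of $\Sigma_T$ has at most $CR^{-(m-2)/2}$ points.
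Hence $\Sigma_T$ has finite $(m-2)$-dimensional Hausdorff measure.
\end{proof}

\end{document}
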